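\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ba}{{\bf a}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[$A$-hypergeometric series and zeta functions]{$A$-hypergeometric series and the zeta function of a smooth projective hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

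\begin{abstract}
Adolphson and Sperber expressed the unit roots of the zeta function of a projective hypersurface with invertible Hasse-Witt matrix in terms of a matrix of $A$-hypergeometric series. We enlarge their matrix to a matrix $F(\Lambda)$, still independent of $p$, such that special values of $F(\Lambda^p)^{-1}C_pF(\Lambda)$ give the entire zeta function of every smooth hypersurface, ordinary or not, in every characteristic. Here $C_p$ is an explicit constant matrix built from the $p$-adic gamma function. The same holds for smooth complete intersections. In degree at least three, no formula of this type holds on a Zariski open set containing a singular hypersurface.
\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Dwork \cite{D2} gives the unit root of an ordinary Legendre curve as a special value of a ratio of Gaussian hypergeometric series. Adolphson and Sperber \cite{AS} generalized it to hypersurfaces of degree $d\geq n+1$ in $\PP^n$. They found a matrix $F_0(\Lambda)$ of $A$-hypergeometric series, independent of $p$, such that special values of $F_0(\Lambda^p)^{-1}F_0(\Lambda)$ determine the unit roots of the zeta function when the Hasse-Witt matrix is invertible. Parallel results in the torus are due to Beukers and Vlasenko \cite{BV1,BV2}. Here we enlarge $F_0$ to a single matrix that determines the \emph{entire} zeta function of \emph{every} smooth hypersurface of degree $d$ in $\PP^n$. Nothing is assumed about the Hasse-Witt matrix, the Newton polygon, or the prime $p$.

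Let $n,d\geq2$ and put
\[ \cM=\{u\in\Z^{n+1} : d\mid u_0+\dots+u_n\},\qquad \deg u=(u_0+\dots+u_n)/d. \]
Let $\cM_+$ (resp.\ $\cM_\circ$) consist of the elements with nonnegative (resp.\ positive) coordinates. Let $A=\{\ba_1,\dots,\ba_N\}$ be the set of elements of degree one in $\cM_+$, numbered so that $A\cap\cM_\circ=\{\ba_1,\dots,\ba_M\}$. For $l\in\Z^N$ write $Al=\sum l_k\ba_k$. For $\lambda\in\F_q^N$, $q=p^a$, let $X_\lambda$ be the hypersurface defined by $f_\lambda=\sum\lambda_kx^{\ba_k}$, and define $P_\lambda(t)$ by
\[ Z(X_\lambda/\F_q,t)=\frac{P_\lambda(t)^{(-1)^n}}{(1-t)(1-qt)\cdots(1-q^{n-1}t)}. \]
For smooth $X_\lambda$ this is a polynomial of degree $b=\big((d-1)^{n+1}+(-1)^{n+1}(d-1)\big)/d$. We assume $b>0$, which excludes only quadrics of odd dimension. Let $\delta\in\Z[\Lambda_1,\dots,\Lambda_N]$ be the irreducible discriminant, so that $X_\lambda$ is smooth exactly when $\delta(\lambda)\neq0$.

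Our series take values in a ring attached to a triangulation. Fix a regular unimodular triangulation $\mathcal T$ of the convex hull $\Delta$ of $A$ (see Section~\ref{s:toric} for its existence), and regard its simplices as subsets of $\{1,\dots,N\}$. Unimodularity means that $\{\ba_k\}_{k\in\tau}$ is a basis of $\cM$ for each maximal simplex $\tau$. Regularity means that there are positive integers $w_1,\dots,w_N$ such that, for each maximal $\tau$, some linear form $\ell_\tau$ satisfies
\begin{equation}\label{regular}
\ell_\tau(\ba_k)=w_k\quad(k\in\tau),\qquad \ell_\tau(\ba_k)\leq w_k-1\quad(k\notin\tau).
\end{equation}
Put $\epsilon_\tau=\prod_{k\in\tau}\epsilon_k$, and let $R$ be the quotient of $\Q[\epsilon_1,\dots,\epsilon_N]$ by the relations
\[ \epsilon_\tau=0\quad(\tau\notin\mathcal T),\qquad \sum_{k=1}^N\ell(\ba_k)\epsilon_k=0\quad(\ell\in{\rm Hom}(\cM,\Z)). \]
This graded ring vanishes in degrees $>n$. Call $\tau\in\mathcal T$ \emph{interior} if $\sum_{k\in\tau}\ba_k\in\cM_\circ$, and let $W=W_1\oplus\dots\oplus W_n$ be the ideal generated by the $\epsilon_\tau$ with $\tau$ interior. (This is Stanley's local face module \cite{St2}.) The elements $\epsilon_1,\dots,\epsilon_M$ are a basis of $W_1$. We extend them to a homogeneous basis of $W$, ordered by degree, and write elements of $W$ as column vectors.

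For $l\in\Z$ let $c_l(z)=\Gamma(1+z)/\Gamma(1+z+l)$, that is,
\[ c_l(z)=\frac{1}{(z+1)\cdots(z+l)}\quad(l\geq0),\qquad c_l(z)=z(z-1)\cdots(z+l+1)\quad(l<0). \]
For $l\in\Z^N$ put $c_l(\epsilon)=\prod_kc_{l_k}(\epsilon_k)\in R$, and for $u\in\cM$ put
\begin{equation}\label{Phi}
\Phi_u(\Lambda)=\sum_{l\in\Z^N,\ Al=-u}c_l(\epsilon)\Lambda^l.
\end{equation}
For $u\in\cM_\circ$ the coefficients lie in $W$. The components of $\Lambda^\epsilon\Phi_u$, where $\Lambda^\epsilon=\exp(\sum\epsilon_k\log\Lambda_k)$, are solutions of the $A$-hypergeometric system with parameter $-u$.

Let $\Gamma_p$ be Morita's $p$-adic gamma function, evaluated on nilpotent elements by its Taylor series at $0$. Define an endomorphism $C_p$ of $W\otimes\Q_p$ by
\begin{equation}\label{Cp}
C_p(y)=p^{j-1}\prod_{k=1}^N\Gamma_p(-p\epsilon_k)\cdot y\qquad(y\in W_j).
\end{equation}
Normalize $\ord p=1$ and $|p|=1/p$ on $\C_p$. For rational $s>0$ and real $r<1$ put
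\begin{align*}
\mathcal A_s&=\{\lambda\in\C_p^N : \ord\lambda_k=sw_k\text{ for all }k\},\\
\mathcal D_r&=\{\lambda\in\C_p^N : |\lambda_k|\leq1\text{ for all }k,\ |\delta(\lambda)|\geq r\}.
\end{align*}
The series $\Phi_u$ converge on every $\mathcal A_s$, and $\mathcal A_s$ meets $\mathcal D_r$ when $s$ is small. An \emph{analytic function} on $\mathcal D_r$ is a uniform limit of rational functions with no poles there. We write $\hat\lambda$ for the Teichm\"uller lifting of $\lambda$.

\begin{theorem}\label{main}
One has $\dim W=b$. There are a nonzero $J\in\Z[\Lambda]$ and $\Z$-linear combinations $\Psi_1,\dots,\Psi_b$ of the $\Phi_u$, $u\in\cM_\circ$, with $\Psi_j=\Phi_{\ba_j}$ for $j\leq M$, such that the matrix $F(\Lambda)$ with columns $\Psi_1,\dots,\Psi_b$ has nonzero determinant and the following hold for every prime $p$. Put
\[ \cF(\Lambda)=F(\Lambda^p)^{-1}C_pF(\Lambda). \]

{\rm(a)} For some $r<1$ and all small $s$, the matrix $J(\Lambda^p)\cF(\Lambda)$ continues uniquely from $\mathcal A_s\cap\mathcal D_r$ to a matrix of analytic functions on $\mathcal D_r$, independent of $s$.

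{\rm(b)} If $\lambda\in\F_{p^a}^N$ and $X_\lambda$ is smooth, then $\hat\lambda^{p^i}\in\mathcal D_r$ and $J(\hat\lambda^{p^i})\neq0$ for all $i\geq0$, and
\begin{equation}\label{formula}
P_\lambda(t)=\det\big(I-t\,\cF(\hat\lambda^{p^{a-1}})\cdots\cF(\hat\lambda^p)\cF(\hat\lambda)\big).
\end{equation}
\end{theorem}

{\bf Remark 1.} For $i,j\leq M$, the coefficient of $\epsilon_i$ in $\Phi_{\ba_j}$ is
\[ \sum(-1)^{-l_i-1}\frac{(-l_i-1)!}{\prod_{k\neq i}l_k!}\,\Lambda^l, \]
summed over the $l$ with $Al=-\ba_j$ and $l_k\geq0$ for $k\neq i$. So the upper left $M\times M$ block of $F$, multiplied on the right by ${\rm diag}(\Lambda_1,\dots,\Lambda_M)$, is the matrix $F_0$ of Adolphson and Sperber \cite[Eqs.~(7.5), (7.12)]{AS}. The corresponding block of $C_p$ is the identity. Since $C_p\Lambda^\epsilon=\Lambda^{p\epsilon}C_p$, one may replace $F$ by the solution matrix $\Lambda^\epsilon F$ without changing $\cF$.

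{\bf Remark 2.} The series $\log\Gamma_p(z)$ is odd, and its coefficients in degrees $3,5,\dots$ are rational multiples of $p$-adic zeta values \cite[Proposition 11.5.19]{Co}. As $\sum\epsilon_k=0$, the product in \eqref{Cp} is $1$ plus terms of degree $\geq3$. For curves and surfaces, $C_p$ is therefore the diagonal matrix that acts by $p^{j-1}$ on $W_j$.

{\bf Remark 3.} For a given $\lambda$, each $\Psi_j$ can be taken to be a single series $\Phi_u$ (Proposition~\ref{values}). Linear combinations are used only to make one matrix serve for all $p$ and $\lambda$.

We prove Theorem~\ref{main} in a toric setting that also covers all smooth complete intersections (Theorem~\ref{toric} and Corollary~\ref{ci}). It does not apply to singular hypersurfaces, whose unit roots are given by \cite{AS} when the Hasse-Witt matrix is invertible. Our second result shows that, for the whole zeta function, the restriction cannot be avoided.

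\begin{theorem}\label{nogo}
Let $d\geq3$, let $h\in\Z_p[\Lambda]$ have nonzero reduction $\bar h$, and let $\cO$ be the $p$-adic completion of $\Z_p[\Lambda,1/h]$. Let $\cG_1,\cG_2$ be square matrices, of any finite sizes, over the fraction field of $\cO$. Suppose that
\[ P_\lambda(t)=\frac{\det\big(I-t\,\cG_1(\hat\lambda^{p^{a-1}})\cdots\cG_1(\hat\lambda)\big)}{\det\big(I-t\,\cG_2(\hat\lambda^{p^{a-1}})\cdots\cG_2(\hat\lambda)\big)} \]
for all $a$ and all $\lambda\in\F_{p^a}^N$ for which $\bar h(\lambda)\neq0$ and the right-hand side is defined. Then $X_\lambda$ is smooth whenever $\bar h(\lambda)\neq0$.
\end{theorem}

By Theorem~\ref{main}, such matrices exist for $h=\delta$.

Several earlier results go beyond unit roots. Beukers and Vlasenko \cite{BV3} treat slopes $<k$ under higher Hasse-Witt conditions, for $k<p$. Adolphson, Sperber, and Zhang \cite{ASZ} treat all the roots of hyperkloosterman sums. For $p\nmid d$, Dwork's deformation theory \cite{D1} gives formulas of the shape \eqref{formula} from expansions at the Fermat hypersurface (see \cite{Kl}); these use other series and are unavailable when $p\mid d$. Limiting Frobenius matrices were expressed through $\Gamma_p$ by Kedlaya \cite{Ke} for one-variable hypergeometric equations and by Beukers and Vlasenko \cite{BV4} for two families of Calabi-Yau operators; see also the conjecture in \cite{COS}. Closest to our computation of $C_p$ is the work of Bai, Pomerleano, and Seidel \cite{BPS} on quantum connections of toric Fano varieties. Complex limiting periods of hypersurfaces are studied in \cite{AM}. The series \eqref{Phi} are those of Hosono, Lian, and Yau \cite{HLY}, Stienstra \cite{Sti}, and Borisov and Horja \cite{BH}.

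The contraction mapping of \cite{AS} needs an invertible Hasse-Witt matrix, so we argue differently. We show that the $\Phi_u$ and the differential forms on the complement of $X_\lambda$ obey the same linear relations (Section~\ref{s:series}) and the same Frobenius relation (Section~\ref{s:frob}). The main estimate is Lemma~\ref{key}, where the series themselves are used to bound the reduction of forms to a basis. This is what allows $p=2$ and $p\mid d$.

\section{Toric hypersurfaces and de Rham cohomology}\label{s:toric}

We describe the setting in which we work until Section~\ref{s:sing}. Let $\cM$ be a lattice of rank $n+1\geq3$ with a surjection $\deg\colon\cM\to\Z$. Let $\Delta$ be an $n$-dimensional lattice polytope in the hyperplane $\deg=1$, and $A$ its set of lattice points. Let $\cM_+$ and $\cM_\circ$ be the sets of lattice points of the cone over $\Delta$ and of its interior. We make two assumptions:
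\begin{itemize}
\item $\Delta$ has a regular unimodular triangulation $\mathcal T$, so that $\cM_+=\N A$;
\item the toric scheme $\PP={\rm Proj}\,\Z[\cM_+]\subseteq\PP^{N-1}$ is smooth over $\Z$.
\end{itemize}
The definitions of $f_\lambda$, $X_\lambda\subset\PP$, $R$, $W$, $\Phi_u$, and $C_p$ carry over. ``Smooth'' for $X_\lambda$ means smooth of dimension $n-1$. Put $U_\lambda=\PP\setminus X_\lambda$, an affine scheme, and let $\T\subset\PP$ be the torus.

The cohomology of $\PP$ is generated by the classes of toric divisors. Put $\beta_j=\dim H^{2j}(\PP)$. Let $X_\mu$ be smooth over a field of characteristic zero. The Gysin sequence and the Lefschetz theorems give the following facts about de Rham cohomology. For $2j\leq n$, the image of $H^{2j}(\PP)$ in $H^{2j}(U_\mu)$ has dimension $\beta_j-\beta_{j-1}$. For $i<n$, the map $H^i(\PP)\to H^i(U_\mu)$ is onto. For $i=n$, the residue identifies its cokernel $\cH_\mu$ with the vanishing cohomology $\ker\big(H^{n-1}(X_\mu)\to H^{n+1}(\PP)\big)$. Put $b=\dim\cH_\mu$, and define $P_\lambda(t)$ by
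\begin{equation}\label{Pdef}
Z(U_\lambda/\F_q,t)=P_\lambda(t)^{(-1)^{n+1}}\prod_{0\leq j\leq n/2}(1-q^{n-j}t)^{\beta_{j-1}-\beta_j}.
\end{equation}
For $\PP=\PP^n$ these definitions agree with those of Section~1. If $b=0$, then $P_\lambda=1$ for smooth $X_\lambda$ by \eqref{trace} below, so we assume $b>0$.

The locus in ${\mathbb A}^N_\Z$ where $X_\lambda$ is not smooth is the image, under a proper map, of a vector bundle of rank $N-n-1$ over $\PP$. So it is closed and irreducible, and it dominates ${\rm Spec}\,\Z$. It has codimension one: otherwise a general pencil over $\C$ would have no singular member, whereas the vanishing cohomology is spanned by the vanishing cycles of such a pencil. It is therefore the zero set of an irreducible homogeneous $\delta\in\Z[\Lambda]$, which is nonzero modulo every prime.

\begin{theorem}\label{toric}
Theorem~\ref{main} holds in this setting.
\end{theorem}

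To apply this, let $1\leq c<m$ and $d_1,\dots,d_c\geq1$. Take
\[ \cM=\Big\{(u,v)\in\Z^{m+1}\times\Z^c : \sum u_i=\sum d_jv_j\Big\},\qquad\deg(u,v)=\sum v_j, \]
and let $\Delta$ be the set of nonnegative real points of degree one. In the coordinates $v_2,\dots,v_c,u_1,\dots,u_m$, each coordinate ranges from $0$ to an integral affine function of the preceding ones. Such polytopes (Nakajima polytopes) have regular unimodular triangulations by a theorem of Dais, Haase, and Ziegler \cite{DHZ}; see \cite[Corollary 2.9]{HPPS}. Here $\PP$ is a $\PP^{c-1}$-bundle over $\PP^m$, and $f_\lambda=\sum y_jf_j(x)$ with $f_j$ a form of degree $d_j$. The case $c=1$ is Theorem~\ref{main}.

\begin{corollary}\label{ci}
If $f_1,\dots,f_c$ define a smooth complete intersection $V\subset\PP^m$ over $\F_q$, then
\[ Z(V/\F_q,t)=\frac{\det\big(I-q^{1-c}t\,\cF(\hat\lambda^{p^{a-1}})\cdots\cF(\hat\lambda)\big)^{(-1)^{m-c+1}}}{(1-t)(1-qt)\cdots(1-q^{m-c}t)}. \]
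\end{corollary}

\begin{proof}
By the Jacobian criterion $X_\lambda$ is smooth. The scheme $U_\lambda$ is an ${\mathbb A}^{c-1}$-bundle over $\PP^m\setminus V$, so $Z(U_\lambda,t)=Z(\PP^m\setminus V,q^{c-1}t)$. We have $n=m+c-1$, and $\beta_j-\beta_{j-1}$ equals $1$ for $j<c$ and $0$ for $c\leq j\leq n/2$. Now use \eqref{Pdef} and Theorem~\ref{toric}.
\end{proof}

Put $B=\Q[\Lambda,1/\delta]$ and $K=\Q(\Lambda)$. Let $\cH$ be the cokernel of $H^n(\PP)\otimes B\to H^n_{\rm dR}(U_\Lambda/B)$. It is a projective $B$-module of rank $b$ with Gauss-Manin connection $\nabla$, and its fibres are the $\cH_\mu$. Let $\eta=dt_1/t_1\wedge\dots\wedge dt_n/t_n$ for coordinates $t_i$ on $\T$. For $u\in\cM$ of degree $m\geq1$ put
\[ \omega_u=(-1)^{m-1}(m-1)!\,\frac{x^u}{f_\Lambda^m}\,\eta. \]
The $\omega_u$ with $u\in\cM_\circ$ of degree $m$ are a basis of the $n$-forms on $\PP$ with a pole of order at most $m$ along $X_\Lambda$ (see \cite{BaC}). Hence the classes $[\omega_u]$, $u\in\cM_\circ$, generate $\cH$. Also
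\begin{equation}\label{GM}
\nabla_{\partial/\partial\Lambda_k}[\omega_u]=[\omega_{u+\ba_k}].
\end{equation}

A \emph{frame} is a basis $\xi_1,\dots,\xi_b$ of $\cH\otimes K$ of the form $\xi_j=\sum_{u\in\cM_\circ}z_{uj}[\omega_u]$, the sums being finite with $z_{uj}\in\Z$. Since $B$ is factorial, $\bigwedge^b\cH$ is free. So $\xi_1\wedge\dots\wedge\xi_b$ is $J$ times a generator, and we choose the generator so that $J\in\Z[\Lambda]$. If $\delta(\mu)\neq0$, the frame specializes to a basis of $\cH_\mu$ exactly when $J(\mu)\neq0$.

\begin{lemma}\label{poles}
Given a frame, there is an integer $e\geq1$ such that for every $v\in\cM_\circ$, with $m=\deg v$,
\[ J\delta^{em}[\omega_v]=\sum_{i=1}^bQ_{iv}\xi_i,\qquad Q_{iv}\in\Q[\Lambda],\quad\deg Q_{iv}\leq em(1+\deg\delta). \]
\end{lemma}

\begin{proof}
Let $B_j=\{Q/\delta^j : \deg Q\leq j(1+\deg\delta)\}$. These spaces increase, their union is $B$, $B_iB_j\subseteq B_{i+j}$, and $\partial B_j/\partial\Lambda_k\subseteq B_{j+1}$. Choose a finite $G\subset\cM_\circ$ such that $\cM_\circ=G+\N A$ and the $[\omega_g]$, $g\in G$, generate $\cH$. By Cramer's rule $J\cH\subseteq\sum B\xi_i$. Choose $e\geq1$ with
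\[ [\omega_{g+\ba_k}]\in\sum_{g'\in G}B_e[\omega_{g'}],\qquad J[\omega_g]\in\sum_iB_e\xi_i \]
for all $g\in G$ and all $k$. Each $v$ is the sum of an element of $G$ and at most $m-1$ elements of $A$. By \eqref{GM} and induction, $[\omega_v]\in\sum_{g}B_{e(m-1)}[\omega_g]$. Multiply by $J$.
\end{proof}

\section{$A$-hypergeometric series}\label{s:series}

In this section we show that the $\Phi_u$ form a full set of periods for $\cH$.

The ring $R$ is the Stanley-Reisner ring of a triangulated $n$-ball modulo a linear system of parameters. So it vanishes in degrees $>n$, and its dimension is the number of maximal simplices, which is the normalized volume ${\rm vol}\,\Delta$ \cite[Chapters II, III]{St1}.

From $(z+l)c_l(z)=c_{l-1}(z)$ we get $(\partial/\partial\Lambda_k+\epsilon_k/\Lambda_k)\Phi_u=\Phi_{u+\ba_k}$. Multiplying by $\ell(\ba_k)\Lambda_k$ and summing over $k$ gives, for every linear form $\ell$,
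\begin{equation}\label{Euler}
\ell(u)\Phi_u+\sum_{k=1}^N\ell(\ba_k)\Lambda_k\Phi_{u+\ba_k}=0.
\end{equation}
These two relations say that $\Lambda^\epsilon\Phi_u$ is killed by the box and Euler operators.

Suppose that $Al=-u$ and $c_l(\epsilon)\neq0$. Since $\epsilon_k$ divides $c_l(\epsilon)$ when $l_k<0$, the set $\{k : l_k<0\}$ is a simplex of $\mathcal T$. If $u\in\cM_\circ$, it is interior, because $\sum_{l_k<0}(-l_k)\ba_k\in u+\cM_+$; so $c_l(\epsilon)\in W$. In any case it lies in a maximal simplex $\tau$, and \eqref{regular} gives
\begin{equation}\label{weight0}
w\cdot l=\sum_{k\notin\tau}\big(w_k-\ell_\tau(\ba_k)\big)l_k-\ell_\tau(u)\geq\sum_{k\notin\tau}l_k-\ell_\tau(u).
\end{equation}
Let $\|l\|=\sum|l_k|$, and fix a norm on $\cM\otimes{\mathbb R}$ with $\|u\|\leq\deg u$ on $\cM_+$. The $l_k$ with $k\in\tau$ are linear functions of $u$ and the other $l_k$, which are nonnegative. So there are constants $\kappa_1,\kappa_2>0$ such that
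\begin{equation}\label{weight}
w\cdot l\geq\kappa_1\|l\|-\kappa_2\|u\|\qquad\text{whenever $Al=-u$ and $c_l(\epsilon)\neq0$.}
\end{equation}

The Laurent series over $\Q$ that have only finitely many terms $\Lambda^l$ with $w\cdot l$ below any given bound form an integral domain. Let $\cK\supset K$ be its fraction field. By \eqref{weight}, $\Phi_u\in R\otimes\cK$.

\begin{lemma}\label{span}
The $\Phi_u$ with $u\in\cM_+$ span $R\otimes\cK$, and those with $u\in\cM_\circ$ span $W\otimes\cK$.
\end{lemma}

\begin{proof}
Each $u\in\cM_+$ is uniquely $A\nu$ with $\nu\in\N^N$ supported on a simplex of $\mathcal T$, and $u\in\cM_\circ$ exactly when the support is interior. By \eqref{regular}, $\ell_\tau(u)\leq w\cdot\nu$, with equality only if $\nu$ is supported on $\tau$. So \eqref{weight0} gives $w\cdot l\geq-w\cdot\nu$ for every term of $\Phi_u$. Equality forces both $l$ and $\nu$ to be supported on $\tau$, and then $l=-\nu$. Thus
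\[ \Phi_u=c_{-\nu}(\epsilon)\Lambda^{-\nu}+\text{terms of higher weight}. \]
The $c_{-\nu}(\epsilon)$ with $\nu$ of a given support $\sigma$ span $\epsilon_\sigma\Q[\epsilon_k : k\in\sigma]$. Hence these leading coefficients span $R$, and those with interior support span $W$. Choose a basis among them. The determinant of the corresponding $\Phi_u$ then has a nonzero leading term.
\end{proof}

\begin{proposition}\label{periods}
The rule $[\omega_u]\mapsto\Phi_u$ defines an isomorphism $\cH\otimes_B\cK\to W\otimes\cK$. In particular $\dim W=b$.
\end{proposition}

\begin{proof}
Write $f=f_\Lambda$ and $X=X_\Lambda$, over $K$. Let $L$ be the $K$-vector space with basis $\langle u\rangle$, $u\in\cM$. For $\ell\in{\rm Hom}(\cM,K)$ put
\[ D_\ell\langle u\rangle=\ell(u)\langle u\rangle+\sum_k\ell(\ba_k)\Lambda_k\langle u+\ba_k\rangle. \]
Let $L_1$, $L_+$, $L_\circ$ be the spans of the $\langle u\rangle$ with $\deg u\geq1$, $u\in\cM_+$, $u\in\cM_\circ$ respectively. For a subspace $L'$ write $DL'=\sum_\ell D_\ell L'$. By \eqref{Euler}, the map $\Phi\colon\langle u\rangle\mapsto\Phi_u$ kills $DL$.

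The map $\omega\colon\langle u\rangle\mapsto\omega_u$ sends $L_1$ onto the $n$-forms on $\T\setminus X$. If $\partial_\ell$ is the derivation $x^u\mapsto\ell(u)x^u$, then $\omega(D_\ell\langle u\rangle)=\partial_\ell(\omega_u/\eta)\,\eta$. So $\omega(DL_1)$ is the space of exact forms, and $\omega(D_{\deg}L_1)=0$. Modulo $D_{\deg}L_1$ every element of $L_1$ is homogeneous, and $\omega$ is injective on homogeneous elements. Hence $L_1/DL_1\cong H^n(\T\setminus X)$. Since $H^n(\PP)$ restricts to zero on $\T$, the map of the proposition is well defined. It is onto by Lemma~\ref{span}. It remains to prove $b\leq\dim W$.

The top-degree parts of the $D_\ell$ are the multiplications by the $\partial_\ell f$. The quotient of $K[\cM_+]$ by the ideal they generate has dimension ${\rm vol}\,\Delta$ (Kouchnirenko's theorem, see \cite[Theorem 4.8]{Ba}). Thus $\dim L_+/DL_+\leq{\rm vol}\,\Delta=\dim R$. By Lemma~\ref{span}, $\Phi$ is bijective from $(L_+/DL_+)\otimes\cK$ to $R\otimes\cK$, and the image of $L_\circ$ in $L_+/DL_+$ has dimension $\dim W$. So it suffices to show that each $y\in L_\circ\cap DL_+$ has $[\omega(y)]=0$ in $\cH\otimes K$.

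Embed $K$ in $\C$. We have $y\in D_\ell\langle0\rangle+DL_1$ for some $\ell$. So on $\T\setminus X$ the form $\omega(y)$ is cohomologous to
\[ (\partial_\ell f/f)\eta=(\partial_\ell g/g+\ell(\ba_1))\eta,\qquad g=f/x^{\ba_1}. \]
This is a linear combination of $n$-fold products of the forms $dg/g$ and $dt_i/t_i$. Such products span a Hodge substructure of $H^n(\T\setminus X)$ that is pure of weight $2n$. But $\omega(y)$ comes from $H^n(U_\Lambda)$, whose weights are at most $n+1<2n$. So $\omega(y)$ is exact on $\T\setminus X$, and its residue restricts to zero on $X\cap\T$.

By \cite[Corollaire 8.2.8]{De}, the residue is then a sum of Gysin images of classes in $H^{n-3}(X\cap E)$, where $E$ runs over the toric divisors. These classes come from $H^{n-3}(E)$ by the weak Lefschetz theorem, so the residue comes from $H^{n-1}(\PP)$. As it lies in the vanishing cohomology, it is zero by the hard Lefschetz theorem.
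\end{proof}

To a frame we attach the matrix $F$ with columns $\Psi_j=\sum_uz_{uj}\Phi_u$. By Proposition~\ref{periods}, $\det F\neq0$. If $Q_v$ denotes the column vector $(Q_{iv})_i$ of Lemma~\ref{poles}, then
\begin{equation}\label{FQ}
FQ_v=J\delta^{e\deg v}\,\Phi_v.
\end{equation}

\section{$p$-adic estimates}

Fix a prime $p$ and a frame, and let $\varpi=p^{-1/(p-1)}\in{\mathbb R}$. For $s\geq0$ put
\[ \Big|\sum b_l\Lambda^l\Big|_s=\sup_l|b_l|\,p^{-s\,w\cdot l}. \]
This norm is multiplicative on the series for which $|b_l|p^{-s\,w\cdot l}\to0$. For vectors, and for elements of $R\otimes\Q_p$, we take the maximum over coordinates. The letter $\kappa$ denotes varying constants.

By Legendre's formula, $\varpi^m\leq|m!|\leq pm\varpi^m$ for $m\geq1$. We have
\[ c_m(z)=\frac1{m!}\prod_{j=1}^m\Big(1+\frac zj\Big)^{-1},\qquad c_{-m}(z)=(-1)^{m-1}(m-1)!\,z\prod_{j=1}^{m-1}\Big(1-\frac zj\Big), \]
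and $|1/j|\leq j$. So for $l\in\Z$ the coefficients of $1,z,\dots,z^n$ in $c_l(z)$ have absolute value at most
\begin{equation}\label{cbound}
p\,\varpi^{-l}(1+|l|)^{n+1}.
\end{equation}
If $Al=-u$, then $\sum l_k=-\deg u$, so $|c_l(\epsilon)|\leq\kappa\varpi^{\deg u}(1+\|l\|)^{N(n+1)}$. With \eqref{weight}, this shows that $\Phi_u$ converges on $\mathcal A_s$ for every $s>0$, and that
\begin{equation}\label{Phibound}
|\Phi_u|_s\leq\kappa(s)\,\varpi^{\deg u}p^{\kappa_2s\deg u}\qquad(u\in\cM_+).
\end{equation}

\begin{lemma}\label{key}
There is a constant $\kappa$ such that $|Q_v|_0\leq\kappa\,\varpi^mp^{m/8}$ for all $v\in\cM_\circ$, where $m=\deg v$.
\end{lemma}

\begin{proof}
By \eqref{FQ}, $(\det F)Q_v=J\delta^{em}\,{\rm adj}(F)\Phi_v$. Let $s>0$. Since $|\delta|_s\leq1$ and $|\det F|_s\neq0$, \eqref{Phibound} gives $|Q_v|_s\leq\kappa(s)\varpi^mp^{\kappa_2sm}$. The entries of $Q_v$ are polynomials of degree at most $em(1+\deg\delta)$. Hence $|Q_v|_0\leq p^{\kappa_3sm}|Q_v|_s$ with $\kappa_3=e(1+\deg\delta)\max w_k$. Take $s$ with $(\kappa_2+\kappa_3)s\leq1/8$.
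\end{proof}

Write $\exp(t+t^p/p)=\sum\theta_jt^j$, with $\theta_j=0$ for $j<0$. Dwork's estimate for $\exp\pi(t-t^p)$, $\pi^{p-1}=-p$, holds for every prime \cite[Chapter 14, \S2]{La} and says that
\begin{equation}\label{thetabound}
|\theta_j|\leq\varpi^{-j}p^{-j(p-1)/p^2}.
\end{equation}
For $j\in\N^N$ put $\theta_j=\prod\theta_{j_k}$. For $u\in\cM_\circ$ and $v\in\cM$ put
\[ \Theta_{vu}(\Lambda)=p^{-1}(-p)^{\deg v}\sum_{j\in\N^N,\ Aj=pv-u}\theta_j\Lambda^j\in\Q[\Lambda]. \]
This vanishes unless $v\in\cM_\circ$. In the sum, $\|j\|=p\deg v-\deg u$. Since $p^{-1}\varpi^{-p}=\varpi^{-1}$ and $(p-1)/p\geq1/2$, we obtain
\begin{equation}\label{Thetabound}
|\Theta_{vu}|_0\leq\kappa(u)\,\varpi^{-m}p^{-m/2},\qquad m=\deg v.
\end{equation}

\section{The Frobenius relation}\label{s:frob}

We derive the action of Frobenius on the series, and on rational functions, from one identity. It is a form of the relation between Dwork's exponential and $\Gamma_p$ found by Boyarsky \cite{Bo}; compare \cite{BPS}.

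\begin{lemma}\label{onevar}
For every $l\in\Z$ one has, in $\Q_p[z]/(z^{n+1})$,
\[ \sum_{i\in\Z}(-p)^i\theta_{l+pi}\,c_{-i}(z)=\Gamma_p(-pz)\,c_l(pz). \]
\end{lemma}

\begin{proof}
The left-hand side $y_l$ converges by \eqref{cbound} and \eqref{thetabound}. We have $j\theta_j=\theta_{j-1}+\theta_{j-p}$ and $(z-i)c_{-i}=c_{-i-1}$. Writing $l+pz=(l+pi)+p(z-i)$ gives
\[ (l+pz)y_l=y_{l-1}+\sum_i(-p)^i\theta_{l+p(i-1)}c_{-i}+p\sum_i(-p)^i\theta_{l+pi}c_{-i-1}=y_{l-1}. \]
The $c_l(pz)$ satisfy the same recursion, and $l+pz$ is invertible for $l\geq1$. Hence $y_l=y_0c_l(pz)$ for all $l$.

To find $y_0$, consider
\[ \gamma(z)=\sum_{i\geq0}(-p)^i\theta_{pi}\,z(z-1)\cdots(z-i+1) \]
on the disk $\ord z\geq2$ in $\C_p$. There the product $z\cdots(z-i+1)$ has ordinal at least $i/p+i/p^2$, while $\ord p^i\theta_{pi}\geq-i/p$ by \eqref{thetabound}. So the series converges uniformly, and $y_0$ is the Taylor expansion of $\gamma$ modulo $z^{n+1}$. For $m\in\N$, the coefficient of $t^{pm}$ in $\exp(t+t^p/p)\exp(-t^p/p)=\exp t$ gives $\gamma(m)=(-p)^mm!/(pm)!$. This equals $\Gamma_p(-pm)$, by the functional equation of $\Gamma_p$. By continuity $\gamma(z)=\Gamma_p(-pz)$ on $p^2\Z_p$.
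\end{proof}

Take the product of $N$ copies of this identity. For $l\in\Z^N$, and $z=(z_1,\dots,z_N)$ with $z_k^{n+1}=0$, we get
\begin{equation}\label{multi}
\sum_{\substack{j\in\N^N,\ l'\in\Z^N\\ j+pl'=l}}(-p)^{-\sum l'_k}\,\theta_j\,c_{l'}(z)=c_l(pz)\prod_{k=1}^N\Gamma_p(-pz_k).
\end{equation}

\begin{proposition}\label{Frob}
Let $u\in\cM_\circ$ and $0<s<1/(2p\kappa_2)$. Then
\[ \sum_{v\in\cM_\circ}\Theta_{vu}(\Lambda)\,\Phi_v(\Lambda^p)=C_p\Phi_u(\Lambda), \]
the sum converging for $|\cdot|_s$.
\end{proposition}

\begin{proof}
We have $|\Theta_{vu}|_s\leq|\Theta_{vu}|_0$ and $|\Phi_v(\Lambda^p)|_s=|\Phi_v|_{ps}$, so convergence follows from \eqref{Phibound} and \eqref{Thetabound}. Both sides involve only monomials $\Lambda^l$ with $Al=-u$. For such $l$, the two coefficients of $\Lambda^l$ are $p^{-1}$ times the two sides of \eqref{multi} with $z=\epsilon$; here $v=-Al'$.
\end{proof}

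The next lemma is a version of Katz's comparison \cite{Ka} between the Frobenius operators of Dwork and of Monsky and Washnitzer. Put $S=y_1+\dots+y_N$ and $S_p=y_1^p+\dots+y_N^p$.

\begin{lemma}\label{Katz}
Let $m\geq1$. In the $p$-adic completion of the degree $-m$ part of $\Z_p[y,1/S]$, tensored with $\Q$, one has
\[ \frac{(-1)^{m-1}(m-1)!}{S^m}=\sum_{m'\geq1}p^{-1}(-p)^{m'}\bigg(\sum_{\|j\|=pm'-m}\theta_jy^j\bigg)\frac{(-1)^{m'-1}(m'-1)!}{S_p^{m'}}. \]
\end{lemma}

\begin{proof}
Since $S_p\equiv S^p\pmod p$, each term is defined. The series converges by \eqref{thetabound} and the bound for $|m'!|$. Expansion in powers of $y_2/y_1,\dots,y_N/y_1$ is injective modulo $p$, hence injective on the completion, so we may compare expansions. Take $z=(\zeta,0,\dots,0)$ with $\zeta^2=0$. If $\sum l_k=-m<0$, then $c_l(z)$ is $\zeta$ times the coefficient of $y^l$ in the expansion of $(-1)^{m-1}(m-1)!S^{-m}$. The same applies to $l'$, and the right-hand side of \eqref{multi} is $p\,c_l(z)$. So \eqref{multi} is the required equality of coefficients of $y^l$.
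\end{proof}

\section{Analytic continuation and special values}

We now prove the assertions of Theorem~\ref{toric} for an arbitrary frame, at the points where $J$ does not vanish. Put $\Theta_{vj}=\sum_uz_{uj}\Theta_{vu}$, and let $\mathcal N(\Lambda)$ be the matrix whose $j$-th column is
\begin{equation}\label{Nmatrix}
\sum_{v\in\cM_\circ}\Theta_{vj}(\Lambda)\,\frac{Q_v(\Lambda^p)}{\delta(\Lambda^p)^{e\deg v}}.
\end{equation}

\begin{proposition}\label{continuation}
Let $r=p^{-1/(8ep)}$. The series \eqref{Nmatrix} converges uniformly on $\mathcal D_r$, and $\mathcal N$ is the unique analytic continuation of $J(\Lambda^p)\cF(\Lambda)$ from $\mathcal A_s\cap\mathcal D_r$ for every small $s$.
\end{proposition}

\begin{proof}
Since $\delta(\Lambda^p)\equiv\delta(\Lambda)^p\pmod p$, we have $|\delta(\lambda^p)|=|\delta(\lambda)|^p\geq p^{-1/(8e)}$ on $\mathcal D_r$. By Lemma~\ref{key} and \eqref{Thetabound}, the terms with $\deg v=m$ are bounded on $\mathcal D_r$ by $\kappa p^{-m/2+m/8+m/8}$. This proves uniform convergence. By \eqref{FQ} and Proposition~\ref{Frob},
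\[ F(\Lambda^p)\mathcal N(\Lambda)=J(\Lambda^p)\,C_pF(\Lambda)\qquad\text{on $\mathcal A_s\cap\mathcal D_r$} \]
for small $s$.

At some point of $\mathcal A_s$, the absolute value of $\delta(\Lambda)\det F(\Lambda^p)$ equals its norm $|\cdot|_s$. At that point $\det F(\Lambda^p)\neq0$ and $|\delta|=|\delta|_s$. As $|\delta|_s\to1$ when $s\to0$, the point lies in $\mathcal D_r$ for small $s$. So $\mathcal N=J(\Lambda^p)\cF$ on a nonempty open subset of $\mathcal D_r$.

For $\lambda,\mu\in\mathcal D_r$, the set of $z$ with $|z|\leq1$ and $\lambda+z(\mu-\lambda)\in\mathcal D_r$ is a closed disk with finitely many open disks removed. On such a set a nonzero analytic function has finitely many zeros \cite[\S2.2]{FP}. Hence an analytic function on $\mathcal D_r$ that vanishes near $\lambda$ vanishes at $\mu$, and uniqueness follows.
\end{proof}

From now on $\cF$ means $\mathcal N/J(\Lambda^p)$. Let $\lambda\in\F_q^N$ with $X_\lambda$ smooth, let $\Q_q$ be the unramified extension of $\Q_p$ with residue field $\F_q$, and let $\mu$ be one of the points $\hat\lambda^{p^i}$. Then $X_\mu$ is smooth over $\Z_q$. Let $\Omega_\mu^\bullet$ be the Monsky-Washnitzer complex of $U_\mu$, tensored with $\Q$. We use two known results.

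First, since $X_\mu$ is a smooth divisor in a smooth proper $\Z_q$-scheme, the inclusion of algebraic forms gives isomorphisms $H^i_{\rm dR}(U_\mu/\Q_q)\cong H^i(\Omega_\mu^\bullet)$ \cite[Corollary 2.6]{BC}.

Second, the $\Z_q$-linear endomorphism $x^u\mapsto x^{pu}$ of $\PP$ induces a map $\phi^*\colon\Omega_{\mu^p}^\bullet\to\Omega_\mu^\bullet$ lifting relative Frobenius. Its trace $\psi\colon\Omega_\mu^\bullet\to\Omega_{\mu^p}^\bullet$ is a $p$-adically continuous map of complexes. It satisfies $\psi\phi^*=p^n$ and $\psi(\phi^*(g)\omega)=g\psi(\omega)$, and
\begin{equation}\label{trace}
Z(U_\lambda/\F_q,t)=\prod_{i=0}^n\det\big(I-t\psi^a\mid H^i(\Omega_{\hat\lambda}^\bullet)\big)^{(-1)^{i+1}};
\end{equation}
see \cite[\S\S3--4]{vdP}.

As $\phi^*$ multiplies the class of a toric divisor by $p$, the map $\psi$ acts by $p^{n-j}$ on the image of $H^{2j}(\PP)$. Comparing \eqref{trace} with \eqref{Pdef} gives
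\begin{equation}\label{Ppsi}
P_\lambda(t)=\det(I-t\psi^a\mid\cH_{\hat\lambda}).
\end{equation}
Write $\omega_u(\mu)$ for the specialization of $\omega_u$ at $\Lambda=\mu$.

\begin{lemma}\label{psi}
For $u\in\cM_\circ$ one has $\psi[\omega_u(\mu)]=\sum_v\Theta_{vu}(\mu)[\omega_v(\mu^p)]$, the series converging in the finite-dimensional space $\cH_{\mu^p}$.
\end{lemma}

\begin{proof}
In Lemma~\ref{Katz} take $m=\deg u$, substitute $y_k=\mu_kx^{\ba_k}$, and multiply by $x^u\eta$. This writes $\omega_u(\mu)$ as a $p$-adically convergent sum of multiples of the forms $x^{u+Aj}f_{\mu^p}(x^p)^{-m'}\eta$. On the torus, $\psi(t^\nu\eta)$ equals $t^{\nu/p}\eta$ if $p\mid\nu$, and equals $0$ otherwise. So $\psi$ sends such a form to $x^vf_{\mu^p}^{-m'}\eta$ if $u+Aj=pv$ with $v\in\cM$, and to $0$ otherwise. Therefore
\begin{equation}\label{psiforms}
\psi\,\omega_u(\mu)=\sum_v\Theta_{vu}(\mu)\,\omega_v(\mu^p).
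\end{equation}

We must justify passing to classes term by term. Let $\mathbb E$ be the Banach space of families $z=(z_v)_{v\in\cM_\circ}$ in $\Q_q$ with $|z_v|p^{(\deg v)/4}\to0$. Put $\omega(z)=\sum z_vx^vf_{\mu^p}^{-\deg v}\eta\in\Omega_{\mu^p}^n$. By \eqref{Thetabound} and the bound for $|m!|$, the series \eqref{psiforms} converges in $\mathbb E$. So it suffices to show that the map $\mathbb E\to H^n(\Omega_{\mu^p}^\bullet)$ is continuous.

Let $V$ be a finite-dimensional complement to its kernel. The space $\Omega_{\mu^p}^{n-1}$ is the union of the images of a sequence of Banach spaces $\mathbb E_i$ (one for each radius of overconvergence $p^{1/i}$), under $p$-adically continuous maps. The $p$-adic topology on forms is separated, so
\[ \mathbb E_i'=\{(z,\alpha)\in\mathbb E\times\mathbb E_i : \omega(z)=d\alpha\} \]
is a Banach space. The images of the maps $V\times\mathbb E_i'\to\mathbb E$, $(z',z,\alpha)\mapsto z'+z$, cover $\mathbb E$. By Baire's theorem and the open mapping theorem, one of these maps is surjective and open. Its composite with the projection $\mathbb E\to V$ along the kernel is $(z',z,\alpha)\mapsto z'$. So that projection is continuous.
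\end{proof}

\begin{proposition}\label{values}
For any frame, \eqref{formula} holds whenever $X_\lambda$ is smooth and $J(\hat\lambda)\neq0$.
\end{proposition}

\begin{proof}
The points $\hat\lambda^{p^i}$ are conjugate over $\Q_p$. So at each of them $|\delta|=1$ and $J\neq0$, and the frame specializes to a basis. Insert Lemma~\ref{poles}, specialized at $\mu^p$, into Lemma~\ref{psi}. The result is that the matrix of $\psi\colon\cH_\mu\to\cH_{\mu^p}$ in these bases is $\mathcal N(\mu)/J(\mu^p)=\cF(\mu)$. Now use \eqref{Ppsi}.
\end{proof}

\section{Proof of Theorem~\ref{toric}}

By Propositions~\ref{periods}, \ref{continuation}, and~\ref{values}, it remains to find a frame with $\xi_j=[\omega_{\ba_j}]$ for $j\leq M$ for which $J$ vanishes at no Teichm\"uller lifting of a smooth hypersurface, in any characteristic. Let $\Sigma$ be the set of $\mu\in\bar\Q^N$ whose coordinates are zero or roots of unity and for which $\delta(\mu)\neq0$. It is enough that $J$ have no zero on $\Sigma$.

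We use a theorem of Tate and Voloch \cite{TV}: given $\alpha_1,\dots,\alpha_m\in\C_2$, the nonzero sums $\sum\alpha_i\zeta_i$, with $\zeta_i$ roots of unity, are bounded away from $0$. Embed $\bar\Q$ in $\C_2$. It follows that the nonzero values on $\Sigma$ of a fixed polynomial in $\Z[\Lambda]$ have bounded $2$-adic ordinals.

The residues of $\omega_{\ba_1},\dots,\omega_{\ba_M}$ are linearly independent regular $(n-1)$-forms on every smooth $X_\mu$ in characteristic zero. So their classes are independent in every $\cH_\mu$. Choose $u_1,\dots,u_m\in\cM_\circ$ whose classes generate $\cH$. For $I\subseteq\{1,\dots,m\}$ of cardinality $b-M$, write
\[ [\omega_{\ba_1}]\wedge\dots\wedge[\omega_{\ba_M}]\wedge\bigwedge_{i\in I}[\omega_{u_i}] \]
as $J_I$ times a fixed generator of $\bigwedge^b\cH$, chosen so that all $J_I$ lie in $\Z[\Lambda]$. At each $\mu\in\Sigma$ some $J_I$ is nonzero. For an integer $\nu\geq1$ put $\xi_j=[\omega_{\ba_j}]$ for $j\leq M$, and
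\[ \xi_{M+j}=\sum_{i=1}^m2^{\nu2^i}\,i^{j-1}[\omega_{u_i}]\qquad(1\leq j\leq b-M). \]
Then
\[ J=\sum_I2^{\nu n_I}V_IJ_I, \]
where the integers $n_I=\sum_{i\in I}2^i$ are distinct and the $V_I$ are nonzero Vandermonde determinants independent of $\nu$. The nonzero values of the $V_IJ_I$ on $\Sigma$ have $2$-adic ordinals in some interval $[0,\nu_0]$. Take $\nu>\nu_0$. At each $\mu\in\Sigma$ the nonzero terms of the sum then have distinct ordinals, so $J(\mu)\neq0$. Since $\Sigma$ is nonempty, $\xi_1,\dots,\xi_b$ is a frame. This proves Theorem~\ref{toric}, and with it Theorem~\ref{main}. \qed

\section{Singular hypersurfaces}\label{s:sing}

We return to hypersurfaces of degree $d\geq3$ in $\PP^n$ and prove Theorem~\ref{nogo}. The point is that no nonzero analytic function vanishes at the Teichm\"uller liftings of all singular hypersurfaces, a statement of Manin-Mumford type.

Let $Y\subset{\mathbb A}^N_{\F_p}$ be the locus of singular hypersurfaces. It is an irreducible hypersurface; let $\delta_0\in\F_p[\Lambda]$ be its reduced equation. Suppose, contrary to the theorem, that $\bar h$ does not vanish identically on $Y$.

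\begin{lemma}\label{line}
The exponents of the monomials of $\delta_0$ do not lie on a line.
\end{lemma}

\begin{proof}
Let $Y_1\subset\bar\F_p^N$ be the linear space defined by $\sum\lambda_k\ba_k=0$ in $\cM\otimes\bar\F_p$. Its members are singular at $(1:\dots:1)$, so $Y_1\subseteq Y$. Let ${\bf e}_0,\dots,{\bf e}_n$ be the standard basis of $\Z^{n+1}$. For $i=0,1,2$, the sets $\{(d-1){\bf e}_i+{\bf e}_j\}_{j=0}^n$ are three disjoint bases of $\cM$ contained in $A$. So any $N-2$ elements of $A$ span $\cM\otimes\bar\F_p$. This means that the coordinates restrict to nonzero, pairwise nonproportional linear forms on $Y_1$. By unique factorization, $\Lambda^l$ is nonconstant on $Y_1$ for every $l\neq0$. Hence no nonzero expression $\Lambda^{l_0}\sum_ib_i\Lambda^{il}$ vanishes on $Y_1$.
\end{proof}

\begin{lemma}\label{dense}
If $g\in\cO$ is nonzero, then the points $\lambda\in Y(\bar\F_p)$ with $\bar h(\lambda)\neq0$ and $g(\hat\lambda)=0$ are not Zariski dense in $Y$.
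\end{lemma}

\begin{proof}
Let $\mathfrak m\subset\cO$ be the prime ideal of $Y$ in the special fibre, and let $\Bbbk$ be its residue field. Let $\iota$ be the map from $\cO$ to the Witt vectors of the perfection of $\cO/\mathfrak m$ that sends each $\Lambda_k$ to the Teichm\"uller representative of its residue class. It carries the endomorphism $\sigma\colon\Lambda\mapsto\Lambda^p$ to the Frobenius, and its specialization at $\lambda$ is evaluation at $\hat\lambda$. If the points in question are dense, all Witt components of $\iota(g)$ vanish.

Extend $\iota$ to a map from $\cO_{\mathfrak m}$ to the Witt vectors of the perfection of $\Bbbk$. Its kernel $\mathfrak p$ is a nonzero prime ideal, stable under $\sigma$, with $\mathfrak p\cap\Z=0$. The ring $\cO_{\mathfrak m}$ is regular of dimension two. So $\mathfrak p=(g_0)$ is principal, and $\sigma(g_0)=g_1g_0$ for some $g_1$.

Apply $\partial_k=\Lambda_k\,\partial/\partial\Lambda_k$ to this equation:
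\[ p\,\sigma(\partial_kg_0)\equiv g_1\partial_kg_0\pmod{\mathfrak p}. \]
So the ratios of the nonzero elements $\iota(\partial_kg_0)$ are fixed by Frobenius, and hence lie in $\Q_p$. Consequently the $\nu\in\Z_p^N$ for which $\partial_\nu=\sum\nu_k\partial_k$ preserves $\mathfrak p$ form a submodule of rank at least $N-1$.

Fix such a $\nu$. The homomorphism $\rho\colon\cO_{\mathfrak m}\to\cO_{\mathfrak m}[[z]]$ given by $\Lambda_k\mapsto\Lambda_k(1+z)^{\nu_k}$ equals $\sum_j\binom{\partial_\nu}{j}z^j$. As $\mathfrak p$ is prime and $\mathfrak p\cap\Z=0$, we get $\rho(g_0)\in\mathfrak p[[z]]$. Modulo $p$, the element $g_0$ is a unit times a positive power of $\delta_0$. Writing $\delta_0=\sum b_l\Lambda^l$, we conclude that
\[ \sum_lb_l\Lambda^l(1+z)^{\nu\cdot l}=0\quad\text{in }\Bbbk[[z]]. \]
The series $(1+z)^y$, $y\in\Z_p$, are linearly independent over $\Bbbk$, as one sees modulo $z^{p^j}$ for large $j$. So each partial sum $\sum_{\nu\cdot l=y}b_l\Lambda^l$ is divisible by $\delta_0$. By degrees, it is either $0$ or $\delta_0$. Thus $\nu\cdot l$ is constant on the exponents of $\delta_0$. This holds for $N-1$ independent $\nu$, contradicting Lemma~\ref{line}.
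\end{proof}

\begin{lemma}\label{drop}
For all $\lambda$ in a dense open subset of $Y$, the rational function $P_\lambda(t)$ has degree less than $b$.
\end{lemma}

\begin{proof}
The pairs $(x,\lambda)$ with $x$ a singular point of $X_\lambda$ form a variety of dimension $N-1=\dim Y$. So on a dense open subset of $Y$ the singularities are isolated. For such a $\lambda$, choose a smooth $X_{\lambda'}$ over $\bar\F_p$ that misses the singular points. The family $f_\lambda+zf_{\lambda'}=0$ over $\bar\F_p[[z]]$ has regular total space and smooth generic fibre. The degree of $P_\lambda$ is $(-1)^n(n-\chi(X_\lambda))$, where $\chi$ is the geometric Euler characteristic. The vanishing cycles at each singular point are concentrated in degree $n-1$ \cite[Expos\'e I, \S4]{SGA}, so $b-\deg P_\lambda$ is the sum of their dimensions. They are nonzero, because their dimension plus their Swan conductor equals the Milnor number \cite[Expos\'e XVI, Th\'eor\`eme 2.4]{SGA}.
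\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}]
Let $m\geq1$ be at least the size of both matrices. Let $r_i$ be the rank of $\cG_i(\Lambda^{p^{m-1}})\cdots\cG_i(\Lambda)$ over the fraction field of $\cO$. Let $g\in\cO$ be the product of a common denominator of the entries of $\cG_1,\cG_2$ and the numerators of one nonzero $r_i\times r_i$ minor of each of these two products.

Suppose that $\lambda\in\F_q^N$, $\bar h(\lambda)\neq0$, and $g(\hat\lambda)\neq0$. Let ${\rm Fr}$ be the Frobenius automorphism of $\Q_q$. Then $\cG_i$ is defined at every $\hat\lambda^{p^j}$, with value ${\rm Fr}^j\cG_i(\hat\lambda)$. The $j$-th iterate of the semilinear map $y\mapsto{\rm Fr}^{-1}(\cG_i(\hat\lambda)y)$ has the same rank as $\cG_i(\hat\lambda^{p^{j-1}})\cdots\cG_i(\hat\lambda)$. This rank is constant for $j\geq m$, and for $j=m$ it is $r_i$. Taking $j=am$, we see that $\cG_i(\hat\lambda^{p^{a-1}})\cdots\cG_i(\hat\lambda)$ has exactly $r_i$ nonzero eigenvalues. Hence $\deg P_\lambda=r_1-r_2$.

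Dividing $g$ by a power of $p$ and reducing modulo $p$ shows that some such $\lambda$ has $X_\lambda$ smooth. So $r_1-r_2=b$. By Lemmas~\ref{dense} and~\ref{drop}, some such $\lambda$ has $\deg P_\lambda<b$. This contradiction proves the theorem.
\end{proof}

\end{document}
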